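\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exnum}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\Jbf}{\mathbf{J}}
\DeclareMathOperator{\tr}{tr}

\title{Identifiability of a deep ReLU neural network\\ under exponential overparameterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network trained to reproduce the function of another one is usually much wider than the original. In this situation, the known identifiability theorems for deep ReLU networks do not go beyond the first hidden layer, unless the wider network is itself assumed to be non-degenerate.

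We show that the hidden neurons remain identifiable in every layer. The second network must not be deeper than the first, but it may have arbitrary weights, skip connections and exponentially many neurons. If the two functions coincide on a domain, then every neuron of the first network is reproduced, on a ball that crosses its boundary, by a group of neurons in the same layer of the second. Merging these groups gives back the weights. Our conditions bear on the first network only. Gaussian networks with $L$ hidden layers of width $n$ and at least $n$ inputs satisfy them with high probability, against widths up to $\exp(n/L^{O(1)})$. Among the standard networks of depth at most $L$ with the same function, such a network is also the only one with the fewest neurons.

Examples show that the conclusion fails without the bound on the depth, without a bound on the width, or when the functions only agree on a finite sample.
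\end{abstract}

\section{Introduction}

Deep networks are often copied. A model is distilled into another one, or extracted through its prediction interface, and one then asks whether the copy uses the same internal features as the original. The answer matters for interpretability, since a feature that changes from one copy to the next says little about the function. It also matters for privacy, since a copy that has to contain the features of the original discloses them.

The mathematical form of this question is parameter identifiability. The function of a ReLU network is unchanged when its hidden neurons are permuted or positively rescaled. Bona-Pellissier, Bachoc and Malgouyres \cite{BBM} gave conditions under which two networks \emph{of the same architecture} that coincide on a domain differ only by these operations. In the situations above, however, the original architecture is unknown, and the copy is made wide so that it is easy to train. A wide exact copy typically has duplicated neurons and neurons that cancel each other, so no genericity assumption can be placed on it. Must it still contain the neurons of the original? This has been proved for the first hidden layer, under assumptions on the copy, and observed experimentally for the deeper layers \cite{Tian,Martinelli}.

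In this article, we consider a fully-connected \emph{reference network} with $L\geq2$ hidden layers and parameters $(\Mbf,\bbf)$, and a \emph{competitor}, which is any feedforward ReLU network with at most $L$ hidden layers (see Section \ref{sec:nn}). We assume that their functions coincide on a set $\Omega$. We write $z_v$ and $\tilde z_j$ for the pre-activations of their neurons.

Our main contribution is an \emph{identifiability statement for the neurons} (Theorem \ref{thm:main}). Choose a set $K$ of hidden neurons of the reference network. Under conditions $\Jbf$, which do not involve the competitor, and under an exponential bound on the width of the competitor, there is a ball through which the boundaries of all the neurons of $K$ pass and on which the following holds. Each $v\in K$ has its own group $S_v$ of neurons of the competitor, \emph{in the same layer as $v$}, such that
\[
\phi(z_v)=\sum_{j\in S_v}\mu_j\,\phi(\tilde z_j/q_j)\qquad\text{for every function }\phi:\RR\to\RR,
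\]
with constants $\mu_j$ and $q_j\neq0$. The weights between the neurons of $K$ are obtained by merging the groups. The signed sum is necessary, because a deep network has exact copies in which one neuron is replaced by three, none of them proportional to it.

We deduce that the reference network is the smallest one for its function, and the only smallest one (Theorem \ref{thm:min}). We also prove that Gaussian networks satisfy the conditions $\Jbf$ with high probability (Theorem \ref{thm:gauss}). For fixed $L$, width $n$ and input dimension at least $n$, the set $K$ may then contain any $cn$ neurons and the competitor may have width $e^{cn}$, for some $c>0$. In terms of risk minimization (Corollary \ref{cor:risk}), every global minimizer with zero risk in an overparameterized architecture has the structure above.

Section \ref{sec:related} reviews earlier work and Section \ref{sec:nn} sets the notation. Section \ref{sec:main} contains the conditions, the theorems and their discussion. We outline the proofs in Section \ref{sec:sketch} and give them in full in the appendices.

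\section{Related work}\label{sec:related}

\subsection{Identifiability, overparameterization and depth}

\subsubsection{Identifiability}

For the activation $\tanh$, the function of a network determines its architecture and parameters under mild conditions. This was shown by Sussmann \cite{Sussmann} for one hidden layer and by Fefferman \cite{Fefferman} for any depth. For ReLU, the shallow case is treated in \cite{Petzka}. Sufficient conditions for deep networks appear in \cite{Phuong,Rolnick,BBM,Grigsby}, and local identifiability from finite samples is studied in \cite{Stock,BMB}.

Grillo and Mont\'ufar \cite{Grillo} proved that every architecture whose input and hidden widths are at least two has an open set of parameters that are identifiable among all the parameters of that architecture. The generic fibers of bottleneck networks with two hidden layers are described in \cite{Gegenfurtner}. Zhang and B\"olcskei \cite{Zhang} describe the functional equivalence of ReLU networks by rewriting rules.

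\subsubsection{Overparameterized students}

For a teacher with one hidden layer, the wider students with zero loss are understood: they contain copies of the neurons of the teacher, and further neurons that cancel or add an affine term \cite{Simsek,Tian,Martinelli}. For a deep ReLU teacher, Tian \cite{Tian} proves that the neurons of the \emph{lowest} layer are matched by student neurons, provided that they are suitably observed by the student, and reports a matching in every layer in experiments. Martinelli et al.\ \cite{Martinelli} recover deep networks numerically by clustering the neurons of wide students. Yamins and Nayebi \cite{Yamins} propagate the alignment of two networks from one layer to the previous one, when both networks satisfy minimality assumptions.

\subsubsection{Depth and size}

Every ReLU network can be simulated exactly with two hidden layers \cite{Brunck,Zimmermann}. The deeper layers can therefore only be identified under a restriction on the competitor. Safran \cite{SafranExp} constructed functions for which removing one layer requires an exponential width. His proof relies on finding a region where the first layer of the competitor is affine, a principle that comes from \cite{SRV,SafranMax}. In \cite{Grillo}, shallower competitors of any width are excluded, provided that they are generic.

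\subsection{Motivations: interpretability, extraction and compression}

Independently trained networks are observed to share many neurons \cite{Li}, and we give a setting in which this is forced by the function alone. In model extraction, the attacks of \cite{Rolnick,Carlini} read the neurons from the non-differentiabilities of the function, whereas \cite{Martinelli} trains wide copies. Our result explains what an exact copy of the second kind must contain. Finally, lossless compression \cite{Serra} looks for a smaller network with the same function, and Theorem \ref{thm:min} gives conditions under which none exists without additional depth.

\section{Neural networks}\label{sec:nn}

\subsection{Parameterization of neural networks}

Let $\sigma(t)=\max(t,0)$. The reference network has an input layer $V_0$, hidden layers $V_1,\dots,V_L$ and an output layer $V_{L+1}$. Unlike \cite{BBM}, we number the layers from the input. We set $n_\ell=|V_\ell|$, and $K_\ell=K\cap V_\ell$ for a set $K$ of neurons. The pre-activation of $v\in V_\ell$, $\ell\geq1$, at $x\in\RR^{n_0}$ is
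\[
z_v(x)=b_v+\sum_{u\in V_{\ell-1}}M_{vu}\,a_u(x),
\]
where $a_u(x)=x_u$ for an input neuron and $a_u=\sigma(z_u)$ for a hidden neuron. The function of the network is $f=(z_v)_{v\in V_{L+1}}$. The \emph{boundary} of a hidden neuron $v$ is the zero set of $z_v$.

\begin{df}
A \emph{competitor} has the same inputs and outputs, and hidden layers $\tilde V_1,\dots,\tilde V_L$, which may be empty. The pre-activation $\tilde z_j$ of a hidden or output neuron $j$ is an arbitrary affine function of the input and of the activations $\sigma(\tilde z_i)$ of \emph{all} the earlier hidden layers. We write $\tilde M_{ji}$ for its weights, $\tilde b_j$ for its biases, $\tilde f$ for its function, and $\tilde n_\ell=|\tilde V_\ell|$. Its \emph{width} is $\max_{1\leq\ell\leq L}\tilde n_\ell$. It is \emph{standard} if it is a network without skip connections, with at most $L$ hidden layers.
\end{df}

Convolutional and residual ReLU networks with at most $L$ nonlinear layers are competitors. So are leaky ReLU networks, because skip connections absorb the linear part of their activation.

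\subsection{Local structure of the function}

For $x\in\RR^{n_0}$, let $A(x)$ be the set of hidden neurons with $z_v(x)>0$, called \emph{active}, and let $I(x)$ be the set of those with $z_v(x)=0$, which are said to \emph{vanish} at $x$. For two neurons $u$ and $v$, let $\alpha_{vu}$ be the sum, over the directed paths from $u$ to $v$ whose interior vertices are in $A(x)$, of the product of the weights along the path. It is zero unless $u$ is in an earlier layer than $v$, and it equals $M_{vu}$ for consecutive layers. We put $t_v(h)=\sum_{u\in V_0}\alpha_{vu}h_u$. For small $h$ and every hidden or output neuron $v$,
\begin{equation}\label{eq:local}
z_v(x+h)=z_v(x)+t_v(h)+\sum_{u\in I(x)}\alpha_{vu}\,\sigma\big(z_u(x+h)\big)
\end{equation}
(see Appendix \ref{app:A}). The same formula holds for a competitor, whose objects carry a tilde.

\subsection{Equivalence between two parameterizations}

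A standard competitor is \emph{equivalent} to $(\Mbf,\bbf)$ if it has the same architecture and if, after a permutation inside each hidden layer, there are numbers $\lambda_v>0$, equal to $1$ on the input and output neurons, such that
\begin{equation}\label{eq:equiv}
\tilde M_{vu}\lambda_u=\lambda_vM_{vu},\qquad\tilde b_v=\lambda_vb_v .
\end{equation}
Equivalent networks have the same function.

\section{Main result}\label{sec:main}

\subsection{Conditions}

Fix $\Omega\subset\RR^{n_0}$ and an integer $m\geq1$. A set $K$ of hidden neurons is \emph{admissible} if it meets every hidden layer and $|K|\leq Lm$.

\begin{df}
An interior point $x$ of $\Omega$ is a \emph{junction} if $n_0\geq|I(x)|$ and every hidden layer contains at least $|I(x)|$ neurons that are active at $x$.
\end{df}

\begin{df}
Let $K$ be admissible. We say that $(\Mbf,\bbf,\Omega)$ satisfies the conditions $\Jbf(K,m)$ if:
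\begin{itemize}
\item[$\Jbf.a)$] the weights $M_{vu}$ are algebraically independent over $\QQ$;
\item[$\Jbf.b)$] there is a junction $x$ such that $K\subset I(x)$ and $I(x)\setminus K$ contains at least $3Lm$ neurons of each hidden layer.
\end{itemize}
It satisfies the conditions $\Jbf(m)$ if it satisfies $\Jbf(K,m)$ for every admissible $K$.
\end{df}

\subsection{Main theorems}

\subsubsection{Identifiability statements}

\begin{thm}\label{thm:main}
Suppose that $(\Mbf,\bbf,\Omega)$ satisfies $\Jbf(K,m)$. Consider any competitor of width smaller than $e^{m/6}$ such that $\tilde f=f$ on $\Omega$. Then there exist
\begin{itemize}
\item a junction $x$ with $I(x)=K$, and an open ball $B\subset\Omega$ centered at $x$,
\item pairwise disjoint sets $S_v$, $v\in K$, with $S_v\subset\tilde V_\ell$ when $v\in V_\ell$,
\item real numbers $\mu_j$ and $q_j\neq0$, for $j\in\bigcup_vS_v$,
\end{itemize}
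such that the following holds.
\begin{itemize}
\item[(i)] For all $v\in K$, all $y\in B$ and all functions $\phi:\RR\to\RR$,
\begin{equation}\label{eq:mix}
\phi\big(z_v(y)\big)=\sum_{j\in S_v}\mu_j\,\phi\big(\tilde z_j(y)/q_j\big).
\end{equation}
\item[(ii)] For all $u\in K_{\ell-1}$ and $v\in K_\ell$, with $2\leq\ell\leq L$,
\begin{equation}\label{eq:merge}
M_{vu}=\sum_{j\in S_v}\ \sum_{i\in S_u}\mu_j\,\frac{|q_i|}{q_j}\,\tilde M_{ji}.
\end{equation}
\end{itemize}
\end{thm}

Taking for $\phi$ the indicator function of $\{z_v(y)\}$, we obtain:
\begin{equation}\label{eq:cover}
\text{for every $y\in B$, there is $j\in S_v$ such that }\tilde z_j(y)=q_j\,z_v(y).
\end{equation}
In particular, the boundary of $v$ in $B$ is covered by boundaries of neurons of the same layer, and no layer of the competitor is empty. In the first layer, where pre-activations are affine, \eqref{eq:cover} gives a neuron with $\tilde z_j=q_jz_v$ on the whole input space. Taking $\phi(t)=t$ shows that $z_v$ is, on $B$, a fixed linear combination of the pre-activations of its group. When each group is a single neuron with $q_j>0$, formula \eqref{eq:merge} is the usual rescaling relation \eqref{eq:equiv}.

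The next theorem is global and identifies the architecture together with the parameters.

\begin{thm}\label{thm:min}
Suppose that $(\Mbf,\bbf,\Omega)$ satisfies $\Jbf(m)$ and that $n_1+\dots+n_L<e^{m/6}$. Consider a standard competitor of width smaller than $e^{m/6}$ such that $\tilde f=f$ on $\Omega$. Then it has exactly $L$ hidden layers, and:
\begin{itemize}
\item[(i)] either it is equivalent to $(\Mbf,\bbf)$, or the architectures differ and $\tilde n_\ell>n_\ell$ at the first layer $\ell$ where they do;
\item[(ii)] $\tilde n_1\cdots\tilde n_L\geq n_1\cdots n_L$.
\end{itemize}
In particular, if $n_1=\dots=n_L=n$, every standard competitor with at most $Ln$ hidden neurons and $\tilde f=f$ on $\Omega$ is equivalent to $(\Mbf,\bbf)$.
\end{thm}

\subsubsection{Gaussian networks}

The conditions hold for the usual initialization of ReLU networks \cite{He}, with or without biases.

\begin{thm}\label{thm:gauss}
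There is an absolute constant $C$ with the following property. Let $L\geq2$, $\kappa\geq1$, $0<\rho\leq1$ and $0\leq\beta\leq1$. Set $\omega=2L\kappa/\rho$, let $n\geq\omega^{2C}$ be an integer, and set
\[
m=\lfloor n/\omega^{C}\rfloor .
\]
Suppose that $n_0\geq n$, that $n\leq n_\ell\leq\kappa n$ for $1\leq\ell\leq L$, and that $\Omega$ contains a ball of radius $\rho\sqrt{n_0}$ centered at a point $x_0$ of norm $\sqrt{n_0}$. Draw independently $M_{vu}\sim\mathcal N(0,2/n_{\ell-1})$ and $b_v\sim\mathcal N(0,\beta^2)$, for $v\in V_\ell$.

Then $n_1+\dots+n_L<e^{m/6}$, and $(\Mbf,\bbf,\Omega)$ satisfies $\Jbf(m)$ with probability at least $1-e^{-m}$.
\end{thm}

On this single event, Theorems \ref{thm:main} and \ref{thm:min} apply to all admissible sets and all competitors within their width bound, including competitors chosen after the weights are drawn. The depth may grow like a small power of $n$. The center $x_0$ is arbitrary, so the copies of the neurons are found near any prescribed input of norm $\sqrt{n_0}$.

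\subsubsection{An application to risk minimization}

Let $X$ be a random input whose support contains $\Omega$, and let $Y=f(X)$. Let $\mathcal L\geq0$ be a measurable loss such that $\mathcal L(y,y')=0$ implies $y=y'$. The population risk of a competitor is $\mathcal R=\mathbb E[\mathcal L(\tilde f(X),Y)]$.

\begin{coro}\label{cor:risk}
Suppose that $(\Mbf,\bbf,\Omega)$ satisfies $\Jbf(m)$. Every competitor of width smaller than $e^{m/6}$ with $\mathcal R=0$ satisfies the conclusion of Theorem \ref{thm:main} for every admissible $K$.
\end{coro}

\subsection{Discussion on the conditions}

\subsubsection{The conditions explained}

Condition $\Jbf.a)$ holds for Lebesgue-almost all weights, and leaves the biases free. Condition $\Jbf.b)$ asks that many boundaries, from all the layers, meet at one point. It only involves the signs of the pre-activations at that point, so one input certifies it. The counting requirements in the definition of a junction ensure that the vanishing pre-activations can be moved independently (Lemma \ref{lem:junction}). We call the neurons of $I(x)\setminus K$ \emph{auxiliary}. They create exponentially many linear regions around $x$, too many for the competitor to treat each of them in a special way.

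The same lemma shows that $(z_v)_{v\in K}$ takes all $2^{|K|}$ sign patterns on the ball $B$. Thus \eqref{eq:mix} is an identity between deep nonlinear functions, with the same coefficients on all these regions. It is much stronger than the elementary fact that each non-differentiability of $f$ is caused by some neuron of the competitor, in some layer.

\subsubsection{Illustrative counter-examples}

The following examples apply to any reference network that satisfies $\Jbf(m)$.

\begin{exnum}[Signed sums are needed]\label{ex:three}
Let $u\in V_1$, $v\in V_2$ and $c=M_{vu}$. Considering the two signs of $z_u$, we get, for every function $\phi$,
\[
\phi(z_v)=\phi\big(z_v-c\,\sigma(z_u)\big)+\phi\big(z_v-c\,\sigma(-z_u)\big)-\phi\big(z_v-c\,|z_u|\big).
\]
Add the neuron $\sigma(-z_u)$ to the first layer. With $\phi=\sigma$, the neuron $v$ can be replaced by three neurons without changing $f$. Near a junction where $u$ and $v$ vanish, none of their pre-activations is a multiple of $z_v$.
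\end{exnum}

\begin{exnum}[Copies need not be exact everywhere]
Let $L\geq3$ and $v\in V_3$. Choose $x_1\in\Omega$ and $\eta>0$ such that $z_v<0$ on the support of $\psi(x)=\sigma(\eta-\|x-x_1\|_1)$. The function $\psi$ is computed by $2n_0+1$ additional neurons in the first two layers. Replacing $z_v$ by $z_v-\psi$ does not change $f$, although the new pre-activation equals $z_v$ only where $\psi=0$.
\end{exnum}

\begin{exnum}[Depth and width must be bounded]
With $L+1$ hidden layers, the identity $x=\sigma(x)-\sigma(-x)$ moves every neuron to the next layer. If the width is unrestricted, $f$ is computed with two hidden layers \cite{Brunck,Zimmermann}. For $L\geq3$, this gives a competitor whose third layer is empty.
\end{exnum}

\begin{exnum}[No finite sample suffices]\label{ex:finite}
Let $L\geq3$, let $\Omega$ be bounded, and let $u\in V_1$ and $\eta>0$. In the first layer, replace $u$ by the neuron $\sigma(z_u+T)$, with $T$ so large that $z_u+T>0$ on $\Omega$. In the layers $2,\dots,L$, run two copies of the reference network, where $\sigma(z_u)$ is replaced by $0$ and by $z_u$ respectively. Compute $\sigma(z_u)$ and $\sigma(\eta-z_u)$ in the second layer and carry them forward. In the last hidden layer, subtract $T\sigma(z_u)$ from the pre-activations of the first copy and $T\sigma(\eta-z_u)$ from those of the second. Add the two outputs, counting the output bias once.

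For large $T$, the wrong copy is switched off outside the slab $\{0<z_u<\eta\}$, so $\tilde f=f$ on the rest of $\Omega$. This competitor has widths at most $2n_\ell+2$, and no multiple of $z_u$ in its first layer. For small $\eta$, it agrees with $f$ on any given finite subset of $\Omega$, and it is arbitrarily close to $f$ in $L^2(\Omega)$.
\end{exnum}

\subsubsection{Comparison with the existing work}

The theorems of \cite{BBM,Phuong} compare two networks of the same architecture, with non-increasing widths, and put conditions on both. The reconstruction of \cite{Rolnick} returns the architecture, but assumes that the boundaries of the neurons are visible in the function, which rules out cancellations such as those of Example \ref{ex:three}. In \cite{Grillo}, the competitor either has the same architecture or is generic. Theorem \ref{thm:main} needs none of these assumptions. Compared with \cite{Tian}, it reaches all the hidden layers and has no hypothesis on what the competitor observes. In exchange, our conditions need wide layers and a high-dimensional input, and they do not cover the narrow networks treated in \cite{BBM,Grillo}. The constant $C$ given by our proof of Theorem \ref{thm:gauss} is large, so that result is asymptotic.

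The depth separations of \cite{SafranExp} show that shallower networks cannot compute certain functions. They do not describe the networks of full depth that can, which is the subject of Theorem \ref{thm:main}. The two questions also behave differently: those separations hold for approximation, whereas Example \ref{ex:finite} shows that the layer of a neuron is only determined by exact equality.

\section{Sketch of proof of Theorem \ref{thm:main}}\label{sec:sketch}

The proof goes through the layers twice, first from the input to the output and then back.

\subsection{Alignment step}

\begin{df}
A competitor is \emph{aligned up to layer $k$} at $x$ if the following holds for all $\ell\leq k$. Every neuron of $\tilde V_\ell$ that vanishes at $x$ also vanishes at all the points near $x$ where all the neurons of $I(x)_1\cup\dots\cup I(x)_\ell$ vanish.
\end{df}

In words, layer $\ell$ of the competitor has no nonlinearity at $x$ in the directions that belong to deeper neurons of the reference network.

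\begin{lem}\label{lem:align}
Suppose that $(\Mbf,\bbf,\Omega)$ satisfies $\Jbf(K,m)$. For every competitor of width smaller than $e^{m/6}$, there is a junction $x$ with $I(x)=K$ at which it is aligned up to layer $L$.
\end{lem}

The lemma does not use the equality of the functions. Starting from the junction of $\Jbf.b)$, we make $L$ small random moves. The $k$-th move takes us off the boundaries of the auxiliary neurons of layer $k$, and off a few auxiliary boundaries in each deeper layer. A neuron of $\tilde V_k$ that looks in a deeper direction is sensitive to many of these choices, so it still vanishes afterwards with probability at most $e^{-m/6}$. This step is inspired by random restrictions \cite{Hastad} and by the layer collapse of \cite{SRV,SafranMax,SafranExp}. Here the layers of the competitor do not collapse, since the neurons of $K$ stay on their boundaries. The proof is in Appendix \ref{app:C}.

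\subsection{Induction}

At an aligned junction, fix the local coordinates that belong to the first $L-1$ layers. Both networks then become shallow networks in the remaining coordinates, so their non-differentiabilities must match. This gives an equality between two signed measures on $\RR$, which is \eqref{eq:mix} for the last hidden layer. The groups and the coefficients do not depend on the coordinates that were fixed. The first moment of these measures therefore expresses $z_v$, on a whole neighborhood, as a linear combination of activations of the earlier layers of the competitor. We can now treat $z_v$ as an output and repeat the argument one layer lower. A backward propagation of this kind is also used in \cite{Yamins}, where it rests on minimality. The details are in Appendix \ref{app:B}, and Theorem \ref{thm:gauss} is proved in Appendix \ref{app:D}.

\section{Conclusion}

We have shown that a deep ReLU network satisfying the conditions $\Jbf$ imposes its neurons, layer by layer, on every network of no greater depth that computes the same function, up to an exponential width. Wide Gaussian networks satisfy these conditions. Beyond the first layer, the copies are obtained on small balls, and we do not know whether they also exist at most inputs. It is also open whether a similar statement holds for inputs of low dimension, and what remains true for approximate copies, given Example \ref{ex:finite}.

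\appendix

\section{Definitions, notations and preliminary results}\label{app:A}

\subsection{Local expansion}

Fix $x$ and write $I=I(x)$. Near $x$, the hidden neurons outside $I$ keep their sign. Hence $a_u(x+h)-a_u(x)$ equals $z_u(x+h)-z_u(x)$ if $u\in A(x)$, equals $\sigma(z_u(x+h))$ if $u\in I$, and is zero for the other hidden neurons. Substituting this recursively gives \eqref{eq:local}. The argument is the same with skip connections.

For $v\in I$ and all $h\in\RR^{n_0}$, define by induction on the layer
\begin{equation}\label{eq:Z}
Z_v(h)=t_v(h)+\sum_{u\in I}\alpha_{vu}\,\sigma(Z_u(h)).
\end{equation}
These functions are positively homogeneous, and $Z_v(h)=z_v(x+h)$ for small $h$. We define $\tilde Z_j$ in the same way for $j\in\tilde I$, the set of hidden neurons of the competitor that vanish at $x$, and we write $\tilde I_\ell=\tilde I\cap\tilde V_\ell$. Let
\[
N_0=\RR^{n_0},\qquad N_\ell=\{h:\ t_v(h)=0\text{ for all }v\in I_1\cup\dots\cup I_\ell\}.
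\]
A function is \emph{$N$-invariant} if it is constant on every coset of the subspace $N$. By induction on $\ell$, for $v\in I_\ell$, the function $Z_v-t_v$ is $N_{\ell-1}$-invariant and $Z_v$ is $N_\ell$-invariant. Moreover, $N_\ell$ is the common zero set of the $Z_v$, $v\in I_1\cup\dots\cup I_\ell$. Therefore the competitor is aligned up to layer $k$ at $x$ if and only if
\begin{equation}\label{eq:aligned}
\tilde Z_j=0\ \text{ on }N_\ell\qquad\text{for all }\ell\leq k\text{ and }j\in\tilde I_\ell .
\end{equation}

\subsection{Junctions}

Under $\Jbf.a)$, a nonzero polynomial with integer coefficients does not vanish at the weights. In particular, all the weights and all the $2\times2$ minors of the weight matrices are nonzero.

\begin{lem}\label{lem:junction}
Assume $\Jbf.a)$ and let $x$ be a junction with $I=I(x)\neq\emptyset$.
\begin{itemize}
\item[(a)] Let $0\leq k<L$, $U\subset V_k$ and $T\subset I_{k+1}\cup\dots\cup I_L$, with $|U|=|T|\geq1$. Then $(\alpha_{vu})_{v\in T,u\in U}$ is invertible. In particular, the forms $t_v$, $v\in I$, are linearly independent.
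\item[(b)] For every $\zeta\in\RR^I$, there is $h$ such that $Z_v(h)=\zeta_v$ for all $v\in I$. For any such $h$ and all small $\varepsilon>0$, the point $x+\varepsilon h$ is a junction, and $I(x+\varepsilon h)=\{v\in I:\zeta_v=0\}$.
\item[(c)] If $1\leq\ell\leq L$, $v\in V_{\ell+1}$ and $F\subset V_\ell$ is nonempty, then $\sum_{u\in F}M_{vu}t_u\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) With the set $A(x)$ fixed, the determinant is an integer polynomial in the weights. Each hidden layer has at least $|T|$ active neurons, and none of them is in $T$. So there are $|T|$ vertex-disjoint paths from $U$ to $T$ with interior vertices in $A(x)$. Giving weight $1$ to their edges and $0$ to the others turns the matrix into a permutation matrix. The polynomial is thus nonzero. For the last claim, take $k=0$ and $T=I$, which is possible because $n_0\geq|I|$.

(b) By \eqref{eq:Z} and induction on the layer, the equations $Z_v(h)=\zeta_v$ are equivalent to
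\begin{equation}\label{eq:solve}
t_v(h)=\zeta_v-\sum_{u\in I}\alpha_{vu}\,\sigma(\zeta_u),\qquad v\in I .
\end{equation}
They have a solution by (a). At $x+\varepsilon h$ we have $z_v=\varepsilon\zeta_v$ for $v\in I$, and the other hidden neurons keep their sign. The active set can only grow and the vanishing set can only shrink, so this point is a junction.

(c) The coefficient of $h_1$ in this form is a sum of monomials indexed by paths. The sum is not empty, because every hidden layer has an active neuron, and distinct paths give distinct monomials.
\end{proof}

\section{Main theorems}\label{app:B}

In this appendix we use Lemma \ref{lem:align}, which is proved in Appendix \ref{app:C}.

\subsection{Proof of Theorem \ref{thm:main}}

Let $x$ be the junction given by Lemma \ref{lem:align}, so that $I=K$ and \eqref{eq:aligned} holds with $k=L$.

\paragraph{The groups.} We claim that $\tilde Z_j$ is $N_\ell$-invariant for $j\in\tilde I_\ell$. Suppose that this holds in the earlier layers. By \eqref{eq:Z} for the competitor, $\tilde Z_j-\tilde t_j$ is $N_{\ell-1}$-invariant, and it is zero on $N_{\ell-1}$ because it is zero at the origin. By \eqref{eq:aligned}, the linear form $\tilde t_j$ then vanishes on $N_\ell$, which proves the claim. It also follows that $\tilde t_j$ is a linear combination of the $t_v$, $v\in K_1\cup\dots\cup K_\ell$. Hence there are constants $q_{jv}$ such that
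\begin{equation}\label{eq:tri}
\tilde Z_j=\sum_{v\in K_\ell}q_{jv}Z_v+r_j,\qquad\text{where $r_j$ is $N_{\ell-1}$-invariant.}
\end{equation}
For $v\in K_\ell$, let $S_v$ be the set of $j\in\tilde I_\ell$ such that $q_{jv}\neq0$ and $q_{jv'}=0$ for all $v'\neq v$. For $j\in S_v$, set $q_j=q_{jv}$. These sets are pairwise disjoint. We write $\delta_s$ for the Dirac mass at $s\in\RR$.

\begin{lem}\label{lem:layer}
Let $1\leq\ell\leq L$, and let $c_v$ and $\tilde c_j$ be real numbers such that
\[
\sum_{v\in K_\ell}c_v\,\sigma(Z_v)-\sum_{j\in\tilde I_\ell}\tilde c_j\,\sigma(\tilde Z_j)
\]
is affine on every coset of $N_{\ell-1}$. Then, for all $v\in K_\ell$ and $h\in\RR^{n_0}$,
\begin{equation}\label{eq:measure}
\sum_{j\in S_v}\tilde c_j\,|q_j|\ \delta_{\tilde Z_j(h)/q_j}=c_v\,\delta_{Z_v(h)} .
\end{equation}
\end{lem}

\begin{proof}
On the coset $h+N_{\ell-1}$, the functions $r_j$ are constant. The map $\zeta=(Z_v)_{v\in K_\ell}$ is affine on this coset, and it is onto $\RR^{K_\ell}$ by Lemma \ref{lem:junction}(a). By \eqref{eq:tri}, the function
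\[
\zeta\longmapsto\sum_{v\in K_\ell}c_v\,\sigma(\zeta_v)-\sum_{j\in\tilde I_\ell}\tilde c_j\,\sigma\Big(\sum_{v\in K_\ell}q_{jv}\zeta_v+r_j(h)\Big)
\]
is thus affine. Each nonconstant term is smooth outside one hyperplane. Fix $v$ and $s\in\RR$, and take a point of the hyperplane $\{\zeta_v=-s\}$ that lies on none of these hyperplanes, except possibly $\{\zeta_v=-s\}$ itself. At this point, the jump of the derivative in $\zeta_v$ must be zero. This reads
\[
c_v\mathbf 1_{s=0}=\sum_{j\in S_v,\ r_j(h)/q_j=s}\tilde c_j|q_j| .
\]
So $\sum_{j\in S_v}\tilde c_j|q_j|\,\delta_{r_j(h)/q_j}=c_v\delta_0$. Translating by $Z_v(h)$ gives \eqref{eq:measure}.
\end{proof}

We now prove, by downward induction on $\ell$, that for each $v\in K_\ell$ there are numbers $\mu_j$ with
\begin{equation}\label{eq:mu}
\sum_{j\in S_v}\mu_j\,\delta_{\tilde Z_j(h)/q_j}=\delta_{Z_v(h)}\qquad\text{for all }h .
\end{equation}

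\paragraph{Initialization.} Let $o$ be an output neuron. Expand the equality $z_o=\tilde z_o$ near $x$ by \eqref{eq:local}. It extends to all $h$ by homogeneity. The terms that come from the hidden layers below $L$ are $N_{L-1}$-invariant. So Lemma \ref{lem:layer} applies with $\ell=L$, $c_v=M_{ov}\neq0$ and $\tilde c_j=\tilde M_{oj}$. Dividing \eqref{eq:measure} by $c_v$ gives \eqref{eq:mu}.

\paragraph{Induction step.} Let $\ell\geq2$, and let $v\in K_\ell$ satisfy \eqref{eq:mu}. The first moment of \eqref{eq:mu} is
\[
Z_v=\sum_{j\in S_v}\frac{\mu_j}{q_j}\,\tilde Z_j .
\]
Expand both sides by \eqref{eq:Z}. The terms that come from the hidden layers below $\ell-1$ are $N_{\ell-2}$-invariant. So Lemma \ref{lem:layer} applies to layer $\ell-1$, with
\[
c_u=M_{vu}\neq0,\qquad\tilde c_i=\sum_{j\in S_v}\frac{\mu_j}{q_j}\tilde M_{ji}.
\]
Since $K_\ell$ is not empty, we can use one such $v$ and divide \eqref{eq:measure} by $c_u$ to obtain \eqref{eq:mu} for every $u\in K_{\ell-1}$. For every $v\in K_\ell$, the total mass of \eqref{eq:measure} gives \eqref{eq:merge}.

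Finally, choose $B\subset\Omega$ so small that $Z_v(h)=z_v(x+h)$ and $\tilde Z_j(h)=\tilde z_j(x+h)$ for $x+h\in B$, $v\in K$ and $j\in\tilde I$. Integrating $\phi$ against \eqref{eq:mu} gives \eqref{eq:mix}.\qed

\subsection{Proof of Theorem \ref{thm:min}}

By Theorem \ref{thm:main}, no layer of the competitor is empty, so it has $L$ hidden layers. Let $n^*=\max_{1\leq\ell\leq L}n_\ell$ and $\gamma=\lceil\log_2n^*\rceil$. Every hidden layer of the reference network has at least $3Lm\geq6$ neurons, so $\gamma\geq3$. Also $m>6\ln n^*>4(\gamma-1)\geq\gamma+3$, and hence $Lm\geq2\gamma+4+L$.

\paragraph{Proof of (i).} Let $\mathcal H_\ell$ be the following property: $\tilde n_k=n_k$ for $k\leq\ell$ and, after permutations, \eqref{eq:equiv} holds for all $v$ in the layers $1,\dots,\ell$, with numbers $\lambda_v\neq0$ that are positive in the layers below $\ell$ and equal to $1$ on the inputs. It implies $\tilde z_v=\lambda_vz_v$ in the layers $1,\dots,\ell$. We show that $\mathcal H_{\ell-1}$ and $\tilde n_\ell\leq n_\ell$ imply $\mathcal H_\ell$, where $\mathcal H_0$ is void, and that $\mathcal H_L$ implies equivalence. This proves (i).

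\emph{First layer.} Let $v\in V_1$. By \eqref{eq:cover}, a ball is covered by the zero sets of finitely many affine functions $\tilde z_j-q_jz_v$, so one of them is identically zero. Distinct rows of the first weight matrix are not proportional, so distinct $v$ give distinct $j$. If $\tilde n_1\leq n_1$, this gives $\mathcal H_1$.

\emph{Later layers.} Let $2\leq\ell\leq L$, and assume $\mathcal H_{\ell-1}$ and $\tilde n_\ell\leq n_\ell$. Put $F=\{u\in V_{\ell-1}:\lambda_u<0\}$ and $w_{ju}=\tilde M_{ju}|\lambda_u|$. Since $\sigma(-t)=\sigma(t)-t$, for $j\in\tilde V_\ell$, $v\in V_\ell$ and $q\in\RR$ we have
\begin{equation}\label{eq:diff}
\tilde z_j-qz_v=\sum_{u\in V_{\ell-1}}(w_{ju}-qM_{vu})\,\sigma(z_u)-\sum_{u\in F}w_{ju}z_u+\tilde b_j-qb_v .
\end{equation}

Let $v\in V_\ell$, and let $U\subset V_{\ell-1}$ with $1\leq|U|\leq2\gamma+4$. Apply Theorem \ref{thm:main} to an admissible set containing $U\cup\{v\}$. By Lemma \ref{lem:junction}(b), there is a junction $y\in B$ with $I(y)=U$. On a small ball around $y$, all the $z_u$, $u\in V_{\ell-1}$, are affine. Those with $u\in U$ have independent gradients, and the others do not vanish. The signs of $(z_u)_{u\in U}$ cut this ball into $2^{|U|}$ nonempty open convex sets, which we call orthants.

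Say that $j\in S_v$ \emph{matches} an orthant if $\tilde z_j=q_jz_v$ on it. The function \eqref{eq:diff} is affine on each orthant, so by \eqref{eq:cover} every orthant is matched by some $j$. If $j$ matches two orthants, comparing the gradients in \eqref{eq:diff} gives $w_{ju}=q_jM_{vu}$ for every $u\in U$ whose sign differs between them. Therefore
\begin{equation}\label{eq:count}
j\text{ matches at most }2^{e_j}\text{ orthants, where }e_j=|\{u\in U:\ w_{ju}=q_jM_{vu}\}| .
\end{equation}

Fix $U_0\subset V_{\ell-1}$ with $|U_0|=2\gamma+3$, and first take $U=U_0$. As $\tilde n_\ell\leq2^\gamma$, some $j$ has $e_j\geq|U_0|-\gamma$. So, for each $v$, there are $\pi(v)\in\tilde V_\ell$ and $\lambda_v\neq0$ such that
\begin{equation}\label{eq:most}
w_{\pi(v)u}=\lambda_vM_{vu}\quad\text{for all but at most $\gamma$ elements $u$ of $U_0$.}
\end{equation}
If $\pi(v)=\pi(v')$ with $v\neq v'$, two rows of a weight matrix are proportional on three columns, which contradicts $\Jbf.a)$. Thus $\pi$ is injective, $\tilde n_\ell=n_\ell$, and $\pi$ is a bijection.

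Now take $U=U_0\cup\{u_0\}$, with any $u_0\in V_{\ell-1}$. Let $j=\pi(v')\in S_v$ with $v'\neq v$. Among the columns where \eqref{eq:most} holds for $v'$, at most one satisfies $w_{ju}=q_jM_{vu}$, so $e_j\leq\gamma+2$. There are fewer than $2^\gamma$ such $j$. By \eqref{eq:count}, they match together fewer than $2^{2\gamma+2}\leq2^{|U|-1}$ orthants. Hence $j=\pi(v)$ belongs to $S_v$ and matches more than half of the orthants, which forces $e_j=|U|$. Comparing with \eqref{eq:most} gives $q_j=\lambda_v$. As $u_0$ is arbitrary, $w_{\pi(v)u}=\lambda_vM_{vu}$ for all $u\in V_{\ell-1}$.

On an orthant matched by $\pi(v)$, equation \eqref{eq:diff} now reads
\[
\lambda_v\sum_{u\in F}M_{vu}z_u=\tilde b_{\pi(v)}-\lambda_vb_v .
\]
We differentiate and apply Lemma \ref{lem:junction}(c) at $y$. This gives $F=\emptyset$, and then $\tilde b_{\pi(v)}=\lambda_vb_v$. So $\mathcal H_\ell$ holds.

\emph{Output layer.} Assume $\mathcal H_L$. Equation \eqref{eq:diff} also holds for $\ell=L+1$, with $j=v$ an output neuron and $q=1$, and its left-hand side is zero on $\Omega$. For $u\in V_L$, Lemma \ref{lem:junction}(b) gives a junction where only $u$ vanishes. Near it, every term except $(w_{vu}-M_{vu})\sigma(z_u)$ is affine, so $w_{vu}=M_{vu}$. As above, it follows that $F=\emptyset$ and $\tilde b_v=b_v$. The networks are equivalent.

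\paragraph{Proof of (ii).} We compare dimensions over $\QQ$, as Shoup and Smolensky do for arithmetic circuits \cite{Shoup}, using the path products of \cite{Stock}. Fix one input and one output, and let $g$ be the corresponding partial derivative of $f$. Let $v_\ell\in V_\ell$ for $1\leq\ell\leq L$. By $\Jbf(m)$ and Lemma \ref{lem:junction}(b), there is a junction $x$ with $I(x)=\{v_1,\dots,v_L\}$, and each sign pattern of these neurons occurs on a nonempty open set near $x$. On such a set, $g$ is the sum of the products of the weights along the active paths. The alternating sum of these $2^L$ values is, up to sign, the product along the single path through $v_1,\dots,v_L$.

The $n_1\cdots n_L$ products obtained in this way are linearly independent over $\QQ$, by $\Jbf.a)$. On the other hand, since $\tilde f=f$ on $\Omega$, each of these values of $g$ is a sum of some of the $\tilde n_1\cdots\tilde n_L$ path products of the competitor. This proves (ii).

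For the last assertion of the theorem, a competitor with at most $Ln$ hidden neurons has width smaller than $e^{m/6}$. By (ii) and the inequality of arithmetic and geometric means, $\tilde n_\ell=n$ for all $\ell$. Then (i) gives the equivalence.\qed

\subsection{Proof of Corollary \ref{cor:risk}}

If $\mathcal R=0$, then $\tilde f(X)=f(X)$ almost surely. The set $\{\tilde f=f\}$ is closed, so it contains the support of $X$, and hence $\Omega$. Theorem \ref{thm:main} applies.\qed

\section{Proof of Lemma \ref{lem:align}}\label{app:C}

By Lemma \ref{lem:junction}(b), we may start from a junction with exactly $3Lm$ auxiliary neurons in each layer. In each layer, we divide them into $m$ \emph{blocks} of size $3L$. We construct, for $k=0,\dots,L$, a junction $x_k$ such that:
\begin{itemize}
\item $K\subset I(x_k)$, and $I(x_k)\setminus K$ has no neuron in the layers $1,\dots,k$;
\item in each layer above $k$, the set $I(x_k)\setminus K$ consists of $3L-k$ neurons from each block;
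\item the competitor is aligned up to layer $k$ at $x_k$.
\end{itemize}
The starting point is $x_0$, and $x_L$ proves the lemma. Let $1\leq k\leq L$, and use the notation of Appendix \ref{app:A} at $x=x_{k-1}$. From now on, blocks and auxiliary neurons refer to those that remain in $I=I(x)$.

\paragraph{The random move.} We \emph{release} all the auxiliary neurons of layer $k$, and one uniformly chosen neuron from each block of each deeper layer. Let $\zeta_u$ be standard Gaussian for released $u$, and let $\zeta_u=0$ for the other $u\in I$. Let $\xi$ be a standard Gaussian vector of the subspace $N_L$. All these choices are independent. Let $h$ be the solution of \eqref{eq:solve} whose orthogonal projection on $N_L$ is $\xi$. Since $\zeta$ is zero on the layers below $k$, we have $h\in N_{k-1}$.

Let $j\in\tilde I_k$. By \eqref{eq:aligned}, the functions $\tilde Z_i$ of the earlier layers vanish on $N_{k-1}$, so $\tilde Z_j=\tilde t_j$ on $N_{k-1}$. Let $\Pi$ be the orthogonal projection on $N_L$. The form $\tilde t_j-\tilde t_j\circ\Pi$ vanishes on $N_L$. So there are coefficients $\theta_v$ such that
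\begin{equation}\label{eq:form}
\tilde Z_j=\sum_{v\in I_k\cup\dots\cup I_L}\theta_vt_v+\tilde t_j\circ\Pi\qquad\text{on }N_{k-1}.
\end{equation}
Put $p_u=\sum_v\theta_v\alpha_{vu}$. By \eqref{eq:solve},
\begin{equation}\label{eq:value}
\tilde Z_j(h)=\sum_{u\text{ released}}\big(\theta_u\zeta_u-p_u\sigma(\zeta_u)\big)+\tilde t_j(\xi).
\end{equation}
Given the released set and the signs of the $\zeta_u$, this is a linear form in variables that have a density. Almost surely, it is zero only if all its coefficients are zero. The coefficient of $\zeta_u$ is $\theta_u$ if $\zeta_u<0$, and $\theta_u-p_u$ if $\zeta_u>0$.

\paragraph{Neurons that involve deeper layers.} Suppose that the set $T=\{v\in I_{k+1}\cup\dots\cup I_L:\theta_v\neq0\}$ is not empty. Call an auxiliary neuron $u$ \emph{sensitive} if $(\theta_u,p_u)\neq(0,0)$. Let $U$ be the set of auxiliary neurons of layer $k$, so that $|U|=(3L-k+1)m>2Lm$.

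For $u\in U$ we have $p_u=\sum_{v\in T}\theta_v\alpha_{vu}$. By Lemma \ref{lem:junction}(a), fewer than $|T|$ of these numbers are zero. The neurons of $T\setminus K$ are sensitive too. So the number of sensitive neurons is at least
\[
(|U|-|T|+1)+(|T|-|K|)\geq Lm .
\]
A sensitive neuron that is released has a nonzero coefficient in \eqref{eq:value} for at least one of its two signs. Consider a block with $s$ sensitive neurons. The probability that it contributes no nonzero coefficient is at most $2^{-s}$ if it is in layer $k$, and at most $1-s/(6L)$ if it is deeper. Both bounds are at most $e^{-s/(6L)}$. The blocks are independent, so
\[
\mathbb P\big(\tilde Z_j(h)=0\big)\leq e^{-m/6}.
\]

\paragraph{The other neurons.} Suppose that $T$ is empty. Then $p_u=0$ for all released $u$. Almost surely, $\tilde Z_j(h)=0$ implies that $\tilde t_j$ vanishes on $N_L$ and that $\theta_u=0$ for all $u\in U$. Since $t_v=Z_v$ on $N_{k-1}$ for $v\in I_k$, equation \eqref{eq:form} then becomes
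\begin{equation}\label{eq:good}
\tilde Z_j=\sum_{v\in K_k}\theta_vZ_v\qquad\text{on }N_{k-1}.
\end{equation}

\paragraph{Conclusion of the step.} There are fewer than $e^{m/6}$ neurons in $\tilde I_k$. Hence there is an outcome in which $\zeta_u\neq0$ for all released $u$, and every $j\in\tilde I_k$ with $\tilde Z_j(h)=0$ satisfies \eqref{eq:good}. Set $x_k=x+\varepsilon h$, with $\varepsilon>0$ so small that $x_k$ lies in an open neighborhood of $x$ where all the local expansions hold.

By Lemma \ref{lem:junction}(b), $x_k$ is a junction with the required vanishing set. A neuron of the competitor that vanishes at $x_k$ also vanishes at $x$. In the layers below $k$, the sets $I(x_k)$ and $I(x)$ coincide, so the alignment up to layer $k-1$ is preserved. If $j\in\tilde V_k$ vanishes at $x_k$, then \eqref{eq:good} shows that $\tilde z_j$ is zero at every nearby point where the neurons of $K_1\cup\dots\cup K_k$ vanish. The competitor is therefore aligned up to layer $k$ at $x_k$.\qed

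\section{Proof of Theorem \ref{thm:gauss}}\label{app:D}

The sign symmetry used below is from \cite{Hanin}, and the control of the gates that change under a small perturbation follows the method of \cite{AllenZhu}. Besides the inequalities of Bernstein and Chernoff, we use three standard facts.
\begin{itemize}
\item[(F1)] An $a\times b$ matrix of independent standard Gaussians has operator norm at most $\sqrt a+\sqrt b+\tau$, except with probability $e^{-\tau^2/2}$ \cite{Davidson}.
\item[(F2)] A centered Gaussian vector $g$ with covariance $\Sigma$ satisfies $\|g\|^2\geq\frac12\tr\Sigma$, except with probability $\exp(-\tr\Sigma/(16\|\Sigma\|))$ \cite[Lemma 1]{Laurent}.
\item[(F3)] For $\varepsilon\leq1$, the unit sphere of $\RR^a$ has an $\varepsilon$-net with at most $(3/\varepsilon)^a$ points \cite{Vershynin}.
\end{itemize}

Put $\Lambda=\omega^{C/66}$, so that $m=\lfloor n\Lambda^{-66}\rfloor$ and $n\geq\Lambda^{132}$. Since $\omega\geq4$, we can choose $C$ so that $\Lambda/(L\kappa/\rho)$ exceeds any prescribed absolute constant. We use this repeatedly. The letters $c$, $c'$ and $C'$ denote positive absolute constants. We have $m\geq\sqrt n-1$, so $L\kappa n<e^{m/6}$, which is the first claim. Condition $\Jbf.a)$ holds almost surely, because the weights have a density.

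There are at most $(e\kappa n/m)^{Lm}\leq\exp(n\Lambda^{-64})$ admissible sets. It is therefore enough to prove $\Jbf.b)$ for a fixed admissible $K$, with failure probability at most $\exp(-n\Lambda^{-61})$. Add $3Lm$ fixed neurons of each hidden layer to $K$, and call the resulting set $I$. Its size $p$ is at most $4L^2m\leq n\Lambda^{-64}$.

\subsection{Normalization and pruning}

Divide the input by $\sqrt{n_0}$ and the pre-activations of layer $\ell$ by $\sqrt{n_\ell}$. This changes no sign. The weights of layer $\ell$ now have variance $2/n_\ell$ and its biases have variance $\beta^2/n_\ell$. Moreover $\|x_0\|=1$, and $\Omega$ contains the ball of center $x_0$ and radius $\rho$. Let $E$ be the span of the first $n$ coordinate vectors of $\RR^{n_0}$.

Delete the neurons of $I$. Let $W^\ell$ be the weight matrices of this \emph{pruned} network. For $h\in E$, let $y^\ell(h)$ and $a^\ell(h)$ be its pre-activations and activations at $x_0+h$, with $a^0(h)=x_0+h$. Let $G^\ell$ be the matrix of the weights from the remaining neurons of layer $\ell-1$ to $I_\ell$, and let $d^\ell$ be the vector of the biases of $I_\ell$. They are independent of the pruned network. Define
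\[
\Phi(h)=\big(G^\ell a^{\ell-1}(h)+d^\ell\big)_{1\leq\ell\leq L}\in\RR^p .
\]
If $\Phi(h)=0$, an induction on $\ell$ shows that, in the full network at $x_0+h$, the neurons of $I$ vanish and the others have the pre-activations $y^\ell(h)$.

Let $D^\ell$ be the diagonal matrix whose entry for a neuron $v$ is $1$ if $y^\ell_v(0)>0$ and $0$ if $y^\ell_v(0)<0$. If $y_v^\ell(0)=0$, the entry is $1$ when the first incoming weight of $v$ is positive, and $0$ otherwise. For $0\leq k\leq\ell\leq L$, put
\[
P_{\ell,k}=D^\ell W^\ell\cdots D^{k+1}W^{k+1},
\]
which is the identity when $k=\ell$. When $k=0$ we restrict it to $E$. Let $\Gamma:E\to\RR^p$ have the blocks $G^\ell P_{\ell-1,0}$, and let $s=\lfloor n\Lambda^{-14}\rfloor$.

\subsection{Estimates at the base point}

\begin{lem}\label{lem:events}
Except with probability $\exp(-n\Lambda^{-61})$, the following properties hold for all relevant indices.
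\begin{itemize}
\item[(E1)] $\frac12\leq\|a^\ell(0)\|^2\leq3L$, and at least $n/3$ entries of $y^\ell(0)$ are positive.
\item[(E2)] $\|P_{\ell,k}\|\leq\Lambda$ and $\|W^\ell P_{\ell-1,k}\|\leq\Lambda$, and the Frobenius norms satisfy $\|P_{\ell,0}\|_F^2\geq n/2$.
\item[(E3)] For $1\leq k<\ell$, every submatrix of $W^\ell P_{\ell-1,k}$ or of $G^\ell P_{\ell-1,k}$ with at most $s$ rows and at most $s$ columns has norm at most $\Lambda^{-4}$.
\item[(E4)] At most $s/2$ entries of $y^\ell(0)$ have absolute value at most $\Lambda^{-16}/\sqrt n$.
\item[(E5)] $\Gamma$ has a right inverse of norm at most $\Lambda$.
\item[(E6)] $\|\Phi(0)\|\leq\Lambda^{-29}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $X_\ell=\frac2{n_\ell}\sum_v\epsilon_vg_v^2$, where the sum has $n_\ell-|I_\ell|$ terms, the $\epsilon_v$ are uniform in $\{0,1\}$, the $g_v$ are standard Gaussians, and all are independent. Its mean lies in $[1-\frac1{8L},1]$. By Bernstein's inequality, $X_\ell\in[1-\frac1{4L},1+\frac1{8L}]$ except with probability $2e^{-cn/L^2}$. A product of at most $L$ numbers from this interval lies in $[\frac12,2]$.

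(E1) Given the earlier layers, the entries of $y^\ell(0)$ are independent centered Gaussians of variance $(2\|a^{\ell-1}(0)\|^2+\beta^2)/n_\ell$. So $\|a^\ell(0)\|^2$ has the conditional law of $(\|a^{\ell-1}(0)\|^2+\beta^2/2)X_\ell$. This gives the bounds on the norm. The number of positive entries is then binomial, and Chernoff's inequality applies.

(E2) Changing the sign of the incoming weights and of the bias of a neuron of layer $\ell$ preserves their law. Almost surely, it exchanges the values $0$ and $1$ in $D^\ell$, and it does not change the square of the corresponding entry of $W^\ell w$, for any $w$ determined by the earlier layers. Hence $\|D^\ell W^\ell w\|^2$ has the conditional law of $\|w\|^2X_\ell$. For a fixed unit vector $w$, we obtain $\|P_{\ell,k}w\|^2\in[\frac12,2]$ except with probability $2Le^{-cn/L^2}$.

Applying this to the $n$ coordinate vectors of $E$ gives the Frobenius bound. Next, split the coordinates into at most $C'\kappa L^2$ sets of size at most $c'n/L^2$. For $c'$ small enough, a union bound over a $\frac12$-net for each set shows that each corresponding set of columns of $P_{\ell,k}$ has norm at most $2\sqrt2$, except with probability $e^{-cn/(2L^2)}$. So $\|P_{\ell,k}\|\leq C'L\sqrt\kappa$. By (F1), the matrices $W^\ell$ and $G^\ell$, restricted to $E$ when $\ell=1$, have norm at most $C'\sqrt\kappa$ except with probability $e^{-n}$. This gives (E2).

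(E3) Condition on the layers below $\ell$, and suppose that $\|P_{\ell-1,k}\|\leq\Lambda$. A fixed submatrix is the product of a Gaussian matrix with at most $s$ rows and of a fixed matrix with at most $s$ columns and norm at most $\Lambda$. By rotation invariance and (F1) with $\tau=\sqrt n\,\Lambda^{-6}$, its norm is at most $\Lambda\sqrt{2/n}\,(2\sqrt s+\tau)\leq\Lambda^{-4}$, except with probability $\exp(-n\Lambda^{-12}/2)$. The number of submatrices is at most $(e\kappa n/s)^{2s}\leq\exp(n\Lambda^{-13})$.

(E4) Given the earlier layers and (E1) for them, the entries of $y^\ell(0)$ are independent, with variance at least $1/(\kappa n)$. The expected number of small entries is at most $\kappa^{3/2}n\Lambda^{-16}\leq s/12$. By Chernoff's inequality, their number exceeds $s/2$ with probability at most $2^{-s/2}$.

(E5) Condition on a pruned network that satisfies (E2). For a fixed unit vector $w=(w^\ell)_\ell\in\RR^p$, the vector $\Gamma^Tw$ is a centered Gaussian with covariance
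\[
\Sigma=\sum_\ell\frac2{n_\ell}\|w^\ell\|^2P_{\ell-1,0}^TP_{\ell-1,0},\qquad\tr\Sigma\geq\frac1\kappa,\qquad\|\Sigma\|\leq\frac{2\Lambda^2}n .
\]
By (F2), $\|\Gamma^Tw\|\geq(2\kappa)^{-1/2}$ except with probability $\exp(-n\Lambda^{-3})$. We take a union bound over a $\Lambda^{-3}$-net, which has at most $(3\Lambda^3)^p$ points. The bound on the $G^\ell$ above gives $\|\Gamma\|\leq\Lambda^2$. Hence $\|\Gamma^Tw\|\geq(2\kappa)^{-1/2}-\Lambda^{-1}\geq\Lambda^{-1}$ for every unit vector $w$.

(E6) Given a pruned network that satisfies (E1), the entries of $\Phi(0)$ are independent centered Gaussians of variance at most $7L/n$. With $\tau=\sqrt n\,\Lambda^{-30}$, Gaussian concentration gives $\|\Phi(0)\|\leq\sqrt{7L/n}\,(\sqrt p+\tau)\leq\Lambda^{-29}$, except with probability $\exp(-n\Lambda^{-60}/2)$.

After the union bounds over nets and submatrices, we have excluded at most $n^2$ events, each of probability at most $\exp(-n\Lambda^{-60}/2)$. Since $n\Lambda^{-60}\geq\sqrt n$, the lemma follows.
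\end{proof}

\subsection{Existence of the junction}

Assume (E1)--(E6), and let $h\in E$ with $\|h\|\leq\Lambda^{-27}$. Put $\Delta^\ell=y^\ell(h)-y^\ell(0)$, and define
\[
e^0=h,\qquad e^\ell=a^\ell(h)-a^\ell(0)-D^\ell\Delta^\ell,\qquad F_\ell=\{v:\ |\Delta^\ell_v|\geq|y^\ell_v(0)|\}.
\]
The vector $e^\ell$ is supported in $F_\ell$, and $|e_v^\ell|\leq|\Delta_v^\ell|$. By induction on $\ell$,
\begin{equation}\label{eq:expand}
a^\ell(h)-a^\ell(0)=\sum_{k=0}^{\ell}P_{\ell,k}e^k,\qquad\Delta^\ell=\sum_{k=0}^{\ell-1}W^\ell P_{\ell-1,k}e^k .
\end{equation}

We claim that $|F_\ell|\leq s$ and $\|e^\ell\|\leq2\Lambda\|h\|$ for $1\leq\ell\leq L$. Suppose that this holds in the earlier layers. By \eqref{eq:expand} and (E2),
\[
\|\Delta^\ell\|\leq\Lambda(1+2L\Lambda)\|h\|\leq\Lambda^{-24}.
\]
So at most $n\Lambda^{-16}\leq s/2$ entries of $\Delta^\ell$ exceed $\Lambda^{-16}/\sqrt n$ in absolute value. With (E4), this gives $|F_\ell|\leq s$. Now restrict $\Delta^\ell$ to $F_\ell$, and use (E2) for $k=0$ and (E3) for $k\geq1$. We obtain
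\[
\|e^\ell\|\leq\Lambda\|h\|+L\Lambda^{-4}\cdot2\Lambda\|h\|\leq2\Lambda\|h\|,
\]
which proves the claim.

By \eqref{eq:expand}, the blocks of $\Phi(h)-\Phi(0)-\Gamma h$ are $\sum_{1\leq k<\ell}G^\ell P_{\ell-1,k}e^k$. Since $p\leq s$, (E3) gives
\[
\|\Phi(h)-\Phi(0)-\Gamma h\|\leq2L^{3/2}\Lambda^{-3}\|h\|\leq\frac{\|h\|}{2\Lambda}.
\]
Let $\Gamma^+$ be the right inverse of (E5). If $\xi\in\RR^p$ and $\|\xi\|\leq\Lambda^{-28}$, then $\|\Gamma^+\xi\|\leq\Lambda^{-27}$, and by (E6),
\[
\|\xi-\Phi(\Gamma^+\xi)\|\leq\Lambda^{-29}+\tfrac12\|\xi\|\leq\Lambda^{-28}.
\]
By Brouwer's theorem, the continuous map $\xi\mapsto\xi-\Phi(\Gamma^+\xi)$ has a fixed point in this ball. Then $h=\Gamma^+\xi$ satisfies $\Phi(h)=0$ and $\|h\|<\rho$.

The point $x=x_0+h$ is interior to $\Omega$, and all the neurons of $I$ vanish there. A remaining neuron of layer $\ell$ outside $F_\ell$ has the same nonzero sign at $x$ as $y^\ell_v(0)$. Hence $|I(x)|\leq p+Ls\leq n/4\leq n_0$, and by (E1) every hidden layer has at least $n/3-s\geq n/4$ active neurons. So $x$ is a junction with $I\subset I(x)$, which is $\Jbf.b)$.\qed

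\begin{thebibliography}{99}\small

\bibitem{AllenZhu} Z. Allen-Zhu, Y. Li and Z. Song. A convergence theory for deep learning via over-parameterization. \emph{ICML}, 2019.

\bibitem{BBM} J. Bona-Pellissier, F. Bachoc and F. Malgouyres. Parameter identifiability of a deep feedforward ReLU neural network. \emph{Machine Learning} 112, 2023. arXiv:2112.12982.

\bibitem{BMB} J. Bona-Pellissier, F. Malgouyres and F. Bachoc. Local identifiability of deep ReLU neural networks: the theory. \emph{NeurIPS}, 2022.

\bibitem{Brunck} F. Brunck, C. Hertrich, K. Ruess, J. Stade and A. Yehudayoff. Two ReLU layers is all you need. arXiv:2610.28587, 2026.

\bibitem{Carlini} N. Carlini, M. Jagielski and I. Mironov. Cryptanalytic extraction of neural network models. \emph{CRYPTO}, 2020.

\bibitem{Davidson} K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, 2001.

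\bibitem{Fefferman} C. Fefferman. Reconstructing a neural net from its output. \emph{Revista Matem\'atica Iberoamericana} 10, 1994.

\bibitem{Gegenfurtner} J. M. Gegenfurtner, M. Grillo and G. Mont\'ufar. The symmetries of three-layer ReLU networks. arXiv:2605.18319, 2026.

\bibitem{Grigsby} J. E. Grigsby, K. Lindsey and D. Rolnick. Hidden symmetries of ReLU networks. \emph{ICML}, 2023.

\bibitem{Grillo} M. Grillo and G. Mont\'ufar. Most ReLU networks admit identifiable parameters. arXiv:2605.03601, 2026.

\bibitem{Hanin} B. Hanin and M. Nica. Products of many large random matrices and gradients in deep neural networks. \emph{Communications in Mathematical Physics} 376, 2020.

\bibitem{Hastad} J. H{\aa}stad. Almost optimal lower bounds for small depth circuits. \emph{STOC}, 1986.

\bibitem{He} K. He, X. Zhang, S. Ren and J. Sun. Delving deep into rectifiers: surpassing human-level performance on ImageNet classification. \emph{ICCV}, 2015.

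\bibitem{Laurent} B. Laurent and P. Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Annals of Statistics} 28, 2000.

\bibitem{Li} Y. Li, J. Yosinski, J. Clune, H. Lipson and J. Hopcroft. Convergent learning: do different neural networks learn the same representations? \emph{ICLR}, 2016.

\bibitem{Martinelli} F. Martinelli, B. \c{S}im\c{s}ek, W. Gerstner and J. Brea. Expand-and-Cluster: parameter recovery of neural networks. \emph{ICML}, 2024.

\bibitem{Petzka} H. Petzka, M. Trimmel and C. Sminchisescu. Notes on the symmetries of 2-layer ReLU-networks. \emph{Northern Lights Deep Learning Workshop}, 2020.

\bibitem{Phuong} M. Phuong and C. H. Lampert. Functional vs.\ parametric equivalence of ReLU networks. \emph{ICLR}, 2020.

\bibitem{Rolnick} D. Rolnick and K. Kording. Reverse-engineering deep ReLU networks. \emph{ICML}, 2020.

\bibitem{SafranMax} I. Safran. A depth hierarchy for computing the maximum in ReLU networks via extremal graph theory. arXiv:2601.01417, 2026.

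\bibitem{SafranExp} I. Safran. Every layer counts: an exponential $L_2$ depth hierarchy for ReLU networks. arXiv:2608.23877, 2026.

\bibitem{SRV} I. Safran, D. Reichman and P. Valiant. How many neurons does it take to approximate the maximum? \emph{SODA}, 2024.

\bibitem{Serra} T. Serra, A. Kumar and S. Ramalingam. Lossless compression of deep neural networks. \emph{CPAIOR}, 2020.

\bibitem{Shoup} V. Shoup and R. Smolensky. Lower bounds for polynomial evaluation and interpolation problems. \emph{Computational Complexity} 6, 1997.

\bibitem{Simsek} B. \c{S}im\c{s}ek, F. Ged, A. Jacot, F. Spadaro, C. Hongler, W. Gerstner and J. Brea. Geometry of the loss landscape in overparameterized neural networks: symmetries and invariances. \emph{ICML}, 2021.

\bibitem{Stock} P. Stock and R. Gribonval. An embedding of ReLU networks and an analysis of their identifiability. \emph{Constructive Approximation} 57, 2023.

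\bibitem{Sussmann} H. J. Sussmann. Uniqueness of the weights for minimal feedforward nets with a given input-output map. \emph{Neural Networks} 5, 1992.

\bibitem{Tian} Y. Tian. Student specialization in deep rectified networks with finite width and input dimension. \emph{ICML}, 2020.

\bibitem{Vershynin} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{Yamins} D. Yamins and A. Nayebi. Contravariance theory: strong alignment for minimal solutions to hard tasks. arXiv:2607.08561, 2026.

\bibitem{Zhang} Y. Zhang and H. B\"olcskei. Complete identification of deep ReLU networks through {\L}ukasiewicz logic. arXiv:2602.00266, 2026.

\bibitem{Zimmermann} J. P. Zimmermann. Two hidden layer suffice: the caterpillar net. arXiv:2610.26795, 2026.

\end{thebibliography}

\end{document}
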